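\documentclass[12pt]{amsart}
\usepackage{amssymb}

\title{A Fox--Milnor Condition for the Kontsevich Integral of Slice Knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\tM}{\widetilde M}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}

\begin{abstract}
Let $K$ be a topologically slice knot. Assume that the roots of its Alexander polynomial are simple and that no quotient of two of them is a root of unity. We prove that the Fox--Milnor factorization $\Delta_K=f(t)f(t^{-1})$ can be chosen so that the two-loop polynomial of the Kontsevich integral lies in the ideal generated by the products $f(t_i)f(t_j^{-1})$, $i\neq j$. The leading poles satisfy a similar condition at every loop order. The main step is to show that a triple cup product, known to vanish for ribbon knots, vanishes for slice knots too. It follows that Milnor's triple linking number of curves on a Seifert surface can obstruct sliceness.
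\end{abstract}

\maketitle

\section{Introduction}

This paper extracts from the Kontsevich integral $Z$ an obstruction to topological sliceness which is not determined by the Seifert form. The one-loop part of $Z$ is the Alexander polynomial, and for a slice knot it factors \cite{FM}. We show that the factorization has a continuation to the higher loop orders.

The motivation is Bar-Natan's algebraic knot theory \cite{BN}. Dancso \cite{Da}, following Murakami and Ohtsuki \cite{MO}, extended $Z$ to knotted trivalent graphs compatibly with the graph operations, so that properties defined by these operations turn into equations. For example, a knot $K$ is ribbon exactly when it bounds a thickened trivalent graph $\gamma$, of some genus $g$, which contains a non-separating trivial framed link of $g$ components. This gives equations for $Z(\gamma)$ in each degree. In degree one they say that the Seifert form is metabolic. In degree two they say that certain triple linking numbers vanish \cite{HM}.

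Two questions arise. What do these equations say about $Z(K)$, given that $\gamma$ is unknown? And do they persist for slice knots, or could they expose a slice knot that is not ribbon? By a theorem of Ng \cite{Ng}, the first question has no interesting answer in any bounded degree. We therefore use the loop expansion \cite{Ro,Kr,GK}, each term of which involves infinitely many degrees. Bar-Natan and van der Veen \cite{BNV} have a fast algorithm for an invariant that is expected to equal the two-loop term, and they hope that it has a bearing on ribbon knots. For links, a ribbon condition on the Jones polynomial is due to Eisermann \cite{Ei}.

The closest earlier work on the second question is by Park and Powell \cite{PP}. They study a class in the third homology of a metabelian group, which refines an invariant of Cochran \cite{Co} and which they credit to Cochran, Harvey, Orr and Teichner. They relate it to triple linking numbers of curves on a Seifert surface, and prove that it vanishes for homotopy ribbon knots. They leave open the possibility that it fails to vanish on a slice knot. There is reason for caution here: the Arf invariant and signatures of such curves need not vanish for slice knots \cite{CD}, and triple linking numbers can often be altered without changing the concordance class \cite{DMOP}.

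We answer both questions for the degree two equation, over $\Q$ and under a hypothesis on the roots of the Alexander polynomial. In that setting the Park--Powell class vanishes for slice knots, and its vanishing can be read in the two-loop polynomial. The difficulty is that a slice disc exterior may have cohomology that is invisible on the boundary, so that the classes we need do not extend over it. We remove the effect of this interior cohomology by using it to twist the coefficients, repeatedly, until a rank stops changing. The coefficient fields are those of Cochran, Orr and Teichner \cite{COT}.

The result has limits. We do not treat multiple roots, roots of unity, or the torsion part of the Park--Powell class. Beyond two loops we control all poles for ribbon knots, but only the leading poles for slice knots.

Section 2 states the results and sketches the argument. Section 3 reviews the tools. Section 4 treats ribbon knots and explains why the same proof fails for slice knots. Section 5, which is the core of the paper, proves the cup product theorem. Section 6 draws the consequences.

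\section{Executive summary}

Let $\Lambda=\Q[t^{\pm1}]$ and $\bar p(t)=p(t^{-1})$. Normalize the Alexander polynomial $\Delta$ of $K$ by $\Delta=\bar\Delta$ and $\Delta(1)=1$. A \emph{Fox--Milnor factor} is an $f\in\Z[t^{\pm1}]$ with $\Delta=f\bar f$. We call $\Delta$ \emph{separated} if its roots are simple and the quotient of two different roots is never a root of unity. A \emph{resonant triple} of a polynomial is a triple $x,y,z$ of its roots with $xyz=1$.

For $n\geq2$, the $n$-loop part of $\log Z(K)$ is a finite combination of connected trivalent graphs whose oriented edges carry \emph{beads} $p(t)/\Delta(t)$, with $p\in\Lambda$. Reversing an edge replaces $t$ by $t^{-1}$. We call such a diagram \emph{$f$-reduced} if each vertex can be assigned an adjacent edge, different for different vertices, whose numerator $p$ is divisible by $f$ when read away from that vertex.

The two-loop part can be written on the theta graph. Multiplying its three numerators and symmetrizing over the twelve symmetries of the graph gives the \emph{two-loop polynomial} \cite{Oh},
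$$\Theta_K\in\Q[t_1^{\pm1},t_2^{\pm1},t_3^{\pm1}]/(t_1t_2t_3-1).$$
An $f$-reduced theta graph contributes an element of the ideal
$$I_f=\big(f(t_i)f(t_j^{-1}):i\neq j\big).$$

\begin{theorem}\label{main}
Let $K$ be topologically slice, with $\Delta$ separated. Then $\Delta$ has a Fox--Milnor factor $f$ with the following properties.
\begin{enumerate}
\item[(a)] $\Theta_K\in I_f$. Equivalently, $\Theta_K$ vanishes at every resonant triple of $f$.
\item[(b)] For every $n\geq2$, the $n$-loop part is a combination of $f$-reduced diagrams and of diagrams in which some bead is a Laurent polynomial.
\end{enumerate}
\end{theorem}

Condition (a) fails for infinitely many algebraically slice knots (Proposition \ref{examples}).

Let $M$ be the zero surgery on $K$. A simple root $x$ of $\Delta$ determines, up to a scalar, a class $a_x\in H^1(M;\C_x)$, where the meridian acts on $\C_x=\C$ by $x$. For a resonant triple put
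$$\mu(x,y,z)=\langle a_x\cup a_y\cup a_z,[M]\rangle.$$
We will see that $\mu(x,y,z)=0$ forces $\Theta_K(x,y,z)=0$, so the heart of the matter is the following.

\begin{theorem}\label{cup}
Suppose that $\Delta$ is separated and that $M$ bounds a compact oriented topological $4$-manifold $W$ in which the meridian is an integral homology equivalence $S^1\to W$. Then $\Delta$ has a Fox--Milnor factor $f$ such that $\mu$ vanishes on all resonant triples of $f$.
\end{theorem}

The proof has three steps. First, we show that half of the classes $a_x$ extend over the infinite cyclic cover of $W$ with coefficients in any of a tower of skew fields. Second, we choose a level of the tower at which the triple product of the extensions, evaluated on a Seifert hypersurface, is independent of the extensions. Call it $\Phi$. Third, Stokes' theorem gives $\sigma(\Phi)-\Phi=\pm\mu$, where $\sigma$ is induced by the deck transformation. Since $\sigma$ preserves the spectral distribution of $\Phi$, this forces $\mu=0$.

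\section{A quick overview of the tools}

\subsection{The surgery formula}
A \emph{surgery presentation} of $K$ is a framed link $C$ in the complement of an unknot $O$, each component having linking number zero with $O$, such that surgery on $C$ turns $(S^3,O)$ into $(S^3,K)$. Lift the components to the infinite cyclic cover of $S^3\setminus O$, and let $E(t)$ be their equivariant linking matrix. Then $E^T=\bar E$ and $\det E=\pm\Delta$. The Alexander module is generated by the meridians $m_j$ of $C$, with relations $\sum_jE_{ij}m_j=0$.

We use the following theorem of Kricker and Garoufalidis--Kricker \cite{Kr,GK}. Cut $C$ along a spanning disc of $O$, take the Kontsevich integral of the resulting tangle, close it up with beads $t$, symmetrize the legs, take the logarithm and discard the struts. The result is a series $R(C)$ of connected uni-trivalent diagrams, with beads in $\Lambda$ and legs labelled by the components of $C$.

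\emph{Up to diagrams with trivial beads, the part of $\log Z(K)$ with at least two loops is the sum of the connected graphs obtained from $\exp R(C)$ by joining the legs in pairs. An edge running from a leg $i$ to a leg $j$ carries the bead $-(E^{-1})_{ij}$.}

(The opposite orientation convention interchanges $f$ and $\bar f$ below.) We need two standard properties of $R$.
\begin{itemize}
\item[(R1)] Deleting components of $C$ deletes the terms with a leg on them.
\item[(R2)] A sublink in a ball disjoint from the disc and from the rest of $C$ contributes a separate summand. For a trivial link this summand contains no trees. For the Borromean rings its only \emph{tripod}, that is, tree with three legs, is the one joining the three components, with trivial beads and coefficient $\pm1$ \cite{HM}.
\end{itemize}

Let $x,y,z$ be a resonant triple of simple roots of $\Delta$. The vector $v_x=(a_x(m_i))_i$ spans $\ker E(x)$. To a tripod with legs $i,j,k$ and beads $p,q,r$, read away from the vertex, assign the determinant with the three rows
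$$\big(p(s)(v_s)_i,\ q(s)(v_s)_j,\ r(s)(v_s)_k\big),\qquad s=x,y,z.$$
Summing over the tripods of $R(C)$ gives a number $\tau_C(x,y,z)$.

\begin{lemma}\label{residue}
$\Theta_K(x,y,z)=c\,\tau_C(x,y,z)\,\tau_C(x^{-1},y^{-1},z^{-1})$ with $c\neq0$.
\end{lemma}

\begin{proof}
A two-loop graph is a theta graph or a dumbbell. The bead on the bridge of a dumbbell may be replaced by its value at $1$, and then IHX turns the dumbbell into theta graphs with a trivial edge. A theta graph made from a single term of $R(C)$ has an edge with a polynomial bead. All of these contribute multiples of some $\Delta(t_i)$, which vanish at $(x,y,z)$.

What remains is two tripods joined by three edges, with numerators $\pm\operatorname{adj}E(t_i)$. At a simple root $x$ the adjugate has rank one, so it is a nonzero multiple of $v_xv_{1/x}^T$. The sum over all gluings is therefore a nonzero multiple of the stated product. It is already symmetric.
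\end{proof}

\subsection{Cup products and Y-graphs}
Let $\tM$ be the infinite cyclic cover of $M$, and let $A=H_1(\tM;\Q)$. We fix a cocycle representing $a_x$ and regard it as a cocycle on $\tM$ with $t^*a_x=xa_x$. If the roots of $\Delta$ are simple, these cocycles give a basis of $H^1(\tM;\C)$. Let $F\subset\tM$ be a lift of a capped-off Seifert surface. By Milnor duality \cite{Mi}, the $t$-invariant form $\int_Fa\cup b$ is nonsingular. Hence
\begin{equation}\label{milnor}
\int_Fa_x\cup a_y\neq0\quad\text{if and only if}\quad xy=1.
\end{equation}

A \emph{Y-graph} is a knotted trivalent graph with three edges leading from a central vertex to three loops $\ell_1,\ell_2,\ell_3$, the \emph{leaves}. Surgery on it \cite{Ma,GGP} is surgery on six curves: the leaves, and zero-framed Borromean rings $b_1,b_2,b_3$ in a ball around the three edges, with $b_i$ clasping $\ell_i$. We call the surgery \emph{null} if the leaves have linking number zero with $K$ \cite{GR} and the result is again a knot in $S^3$. A null Y-surgery preserves the Alexander module and the Blanchfield form.

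\begin{lemma}\label{ysurgery}
Under a null Y-surgery, $\mu(x,y,z)$ and $\tau_C(x,y,z)$ each change by a universal nonzero multiple of $\det\big(a_s(\ell_i)\big)$, where $s=x,y,z$ and $i=1,2,3$. Here $C$ is enlarged by the six surgery curves.
\end{lemma}

\begin{proof}
The surgery replaces a genus three handlebody $\cH\subset M$ by a handlebody $\cH'$. The same boundary curves are null-homologous in both, and $\cH'\cup-\cH$ is a $3$-torus whose first homology has the leaves as a basis. Let $M'$ be the new manifold, and let $\Xi$ be $M$ with $\cH'$ attached along $\partial\cH$. The coefficients are trivial on both handlebodies, so $H^1(\Xi;\C_s)$ restricts isomorphically to $M$ and to $M'$. Since $[M']-[M]=[T^3]$ in $H_3(\Xi)$, the claim for $\mu$ follows.

For $\tau$, shrink the ball so that it misses the spanning disc of $O$, and lift $b_1,b_2,b_3$ together. The row of the new linking matrix for $b_i$ shows that the new vector $v_s$ vanishes on $\ell_i$. The other rows show that it is unchanged on the old components and equals $-a_s(\ell_i)$ on $b_i$. By (R1) we may delete the leaves when computing $\tau$, and by (R2) the only new contribution is the Borromean tripod.
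\end{proof}

\subsection{Skew fields}
A group is \emph{PTFA} if it has a finite normal series with torsion-free abelian quotients. Let $Q$ be a countable PTFA group. It is left orderable, so any skew group ring of $Q$ over a domain is a domain. The ring $\C Q$ is an Ore domain, and its skew field of fractions $D(Q)$ embeds in the algebra of operators affiliated with the von Neumann algebra of $Q$; see \cite[Sections 2 and 5]{COT} and \cite{Li}. An automorphism $\sigma$ of $Q$ extends to all these algebras and preserves the trace.

\begin{lemma}\label{sigma}
Let $d\in D(Q)$ and $\lambda\in\C$.
\begin{enumerate}
\item[(a)] If $d\neq0$ and $\sigma(d)=\lambda d$, then $\lambda$ is a root of unity.
\item[(b)] If $\sigma(d)=d+\lambda$, then $\lambda=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The spectral distribution of $|d|$ is a probability measure on $(0,\infty)$ invariant under scaling by $|\lambda|$, so $|\lambda|=1$. Then $u=d(1+d^*d)^{-1}$ is bounded and nonzero, with $\sigma(u)=\lambda u$. The Fourier coefficients of $u$ are square summable and have constant absolute value on each $\sigma$-orbit in $Q$. So an orbit in their support has some finite length $n$, and $\lambda^n=1$.

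(b) Choose $c$ so that the spectral projection $p$ of $|d|$ for $[0,c]$ has trace greater than $1/2$. For each $n$ the ranges of $p$ and $\sigma^n(p)$ share a unit vector. Applying $\sigma^n(d)-d=n\lambda$ to it gives $n|\lambda|\leq2c$.
\end{proof}

\section{The ribbon case}

\subsection{The good properties}
Let $V$ be the exterior of a ribbon disc for $K$. It has a handle decomposition in which the $1$-handles are a trivial link $O\cup C'$ and the $2$-handles form a link $C''$, with $|C''|=|C'|$, and the meridian of $O$ is a meridian of $K$ \cite[Section 6.2]{GS}. Sliding $1$-handles, we arrange that $C''$ has zero linking numbers with $O$. Give $C'$ the zero framing. Then $C=C'\cup C''$ is a surgery presentation of $K$, and
$$E=\begin{pmatrix}0&E_1\\ \bar E_1^T&E_2\end{pmatrix},\qquad
E^{-1}=\begin{pmatrix}*&*\\ E_1^{-1}&0\end{pmatrix}.$$
The block $\bar E_1^T$ presents $H_1(V;\Lambda)$, and its determinant $f$ is a Fox--Milnor factor. By (R1) and (R2), \emph{every tree in $R(C)$ has a leg on $C''$}.

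\begin{proposition}\label{ribbon}
For a ribbon knot, the $n$-loop part is a combination of $f$-reduced diagrams for every $n\geq2$.
\end{proposition}

\begin{proof}
Consider a term of $R(C)$. If it is a tree, direct its edges towards a leg on $C''$. Otherwise, choose a connected subgraph with exactly one cycle that contains all the trivalent vertices, and direct its edges around and towards the cycle. Assign to each vertex its outgoing edge.

Internal edges have polynomial beads, so their numerators are divisible by $\Delta$. A leg on $C''$ is joined to a leg on $C'$ by an entry of $E_1^{-1}$. This entry has denominator $\bar f$, so its numerator over $\Delta$ is divisible by $f$. The edge is not assigned from its other end, since legs on $C'$ are never assigned.
\end{proof}

We now compare $\tau$ and $\mu$ for knots that need not be ribbon. A \emph{derivative} on a genus $g$ Seifert surface is a non-separating $g$-component link on which the Seifert form vanishes. The subgroup that it spans is a \emph{metabolizer}.

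\begin{proposition}\label{compare}
Let $\Delta$ be separated, with Fox--Milnor factor $f$. Then $K$ has a surgery presentation $C$ such that $\tau_C=c\mu$ on the resonant triples of $f$, with $c\neq0$.
\end{proposition}

\begin{proof}
Since $f$ and $\bar f$ are coprime, the $\bar f$-primary part $L\subset A$ is a Lagrangian for the Blanchfield form. By \cite[Lemma 5.5]{CHL} it is spanned by a derivative. Put the Seifert surface in disc-band form, so that the derivative runs along half of the bands. Let $K_0$ have a disc-band surface with the same Seifert matrix, in which this derivative is a trivial link. Surgering that surface gives a ribbon disc for $K_0$, with exterior $V$. The derivative dies in $V$, so $H_1(V;\Lambda)=A/L$.

If $x$ is a root of $f$, then $a_x$ vanishes on $L$ and therefore extends over $V$. Hence $\mu=0$ for $K_0$ on resonant triples of $f$. The meridians of $C''$ die in $V$, so $v_x$ is supported on $C'$. Hence $\tau=0$ as well.

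The bands of $K$ and $K_0$ have the same linking numbers and framings, so they are related by delta moves \cite{NS}. Each such move is a null Y-surgery whose leaves are meridians of the three bands involved. Now apply Lemma \ref{ysurgery}.
\end{proof}

\subsection{The problem}
For the ribbon knot $K_0$ we obtained $\mu=0$ by extending the classes $a_x$ over $V$. This used the surjectivity of $A\to H_1(V;\Lambda)$, and it fails for a general $W$.

To see how, choose $\ell\in A$ with $a_x(\ell)\neq0$. Take the connected sum of $V$ with $S^1\times S^3$, which adds a generator $g$, and perform surgery on a loop imposing the relation $f(t)g=\ell$. Since $f(1)=\pm1$, the result is a homology circle with the same boundary. But $a_x$ does not extend over it, because an extension would give $a_x(\ell)=f(x)a_x(g)=0$.

The class still extends over the infinite cyclic cover, though not as an eigenvector of $t$. The error is an \emph{interior class}, one that vanishes on the boundary. A priori, cup products with interior classes could account for a nonzero $\mu$.

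\section{Eliminating the interior classes}

In this section $W$ and $\Delta$ are as in Theorem \ref{cup}.

\subsection{Extending half of the classes}
Let $X$ be the infinite cyclic cover of $W$, so that $\partial X=\tM$. By transversality \cite{FQ}, there is a compact oriented $3$-manifold $H\subset X$ with $\partial H=F$, such that $H$ and $tH$ cut out a fundamental domain.

Let $P$ be the quotient of $\pi_1X$ by the normal closure of the image of $\pi_1\tM$. Conjugation by a meridian $t\in\pi_1M$ induces an automorphism $\sigma$ of $P$. Define
$$P_0=P,\qquad P_{k+1}=\ker\big(P_k\to H_1(P_k;\Q)\big),\qquad Q_k=P/P_k.$$
Each $Q_k$ is PTFA, and $\sigma$ acts on it. Put $D_k=D(Q_k)$.

Every left $P$-module is a local system on $X$ that is constant on $\tM$. We regard cochains as equivariant functions on singular simplices of the universal cover. Cochains with values in $D_k$ form a right $D_k$-vector space, on which $t$ acts semilinearly by $(t^*c)(s)=\sigma^{-1}(c(ts))$.

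A \emph{lift} of $a_x$ at level $k$ is a cocycle in $C^1(X;D_k)$ whose restriction to $\tM$ is $a_x$. It exists if and only if the cohomology class of $a_x$ extends over $X$. Let $S_k$ be the set of roots $x$ for which there is a lift.

\begin{proposition}\label{half}
$S_k$ is the set of roots of a Fox--Milnor factor.
\end{proposition}

\begin{proof}
Write $D=D_k$ and $Q=Q_k$, and let $2d$ be the number of roots of $\Delta$. The group $Q\rtimes_\sigma\Z$ is a PTFA quotient of $\pi_1W$. The ring $\cR=D[t^{\pm1};\sigma]$ is a principal ideal domain which localizes its group ring. Since $(W,S^1)$ is acyclic, $H_*(W;\cR)$ is torsion \cite[Proposition 2.10]{COT}. So is $H_*(M;\cR)$, which is induced from $H_*(M;\Lambda)$.

Let $i\colon H_1(M;\cR)\to H_1(W;\cR)$ be induced by inclusion. Poincar\'e duality and universal coefficients identify the boundary map $H_2(W,M;\cR)\to H_1(M;\cR)$ with $\Ext^1_{\cR}(i,\cR)$. On finitely generated torsion modules, $\Ext^1_{\cR}(-,\cR)$ is exact and preserves dimension over $D$. Thus the kernel and the image of $i$ have the same dimension, namely $d$. Since $H_1(W;\cR)=H_1(X;D)$, and similarly for $M$, the image $\mathcal L$ of
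$$H^1(X;D)\longrightarrow H^1(\tM;D)=\bigoplus_xa_xD$$
has dimension $d$. It is invariant under $t^*$.

Take a nonzero $v=\sum a_yd_y\in\mathcal L$ with minimal support, scaled so that $d_x=1$ for some $x$. Then $t^*v-xv\in\mathcal L$ has smaller support, so it is zero. Hence $\sigma(d_y)=(y/x)d_y$ for all $y$. By Lemma \ref{sigma}(a) and separatedness, $v=a_x$. Repeating the argument with the elements of $\mathcal L$ that have no $a_x$-component, we find that $\mathcal L$ is spanned by the $a_x$ it contains. So $|S_k|=d$.

Let $d\mapsto d^\dagger$ be the $\C$-linear anti-automorphism of $D$ that inverts group elements. The pairing $(d_1,d_2)\mapsto d_1^\dagger d_2$ is $Q$-invariant. If $x,y\in S_k$, it lets us extend $a_x\cup a_y$ to a cocycle on $H$ with constant coefficients, so $\int_Fa_x\cup a_y=0$. By \eqref{milnor}, $xy\neq1$. Hence $S_k$ contains exactly one root from each pair $x,x^{-1}$.

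Finally, the field automorphisms of $\C$ act on $D$ and on cochains, so they preserve $S_k$. Gauss's lemma now gives the factor.
\end{proof}

\subsection{A stable level}
The next lemma says that when the rank of a matrix does not rise from one level to the next, the matrix has no first order variation from its kernel to its cokernel. The filtration argument is in the spirit of Strebel's lemma \cite{St}. Let $J$ be the kernel of $\C Q_{k+1}\to\C Q_k$.

\begin{lemma}\label{matrix}
Let $\mathbf A$ be a matrix over $\C Q_{k+1}$, of rank $r'$ over $D_{k+1}$, whose reduction modulo $J$ has rank $r$ over $D_k$. Then $r'\geq r$. Suppose that $r'=r$, and let $\gamma$ be a row and $\beta$ a column over $\C Q_{k+1}$ with $\gamma\mathbf A\equiv0$ and $\mathbf A\beta\equiv0$ modulo $J$. Then $\gamma\mathbf A\beta\in J^2$.
\end{lemma}

\begin{proof}
The group $B=P_k/P_{k+1}$ is torsion-free abelian. So the $J$-adic filtration is separated, and its associated graded ring is the skew group ring $\operatorname{Sym}(B\otimes\C)\rtimes Q_k$. This is a domain, and each graded piece is free over $\C Q_k$. Write $\ord$ for the $J$-adic order, taking the minimum over the entries of a vector.

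Choose an $r\times r$ submatrix $\mathbf A_0=\Pi\mathbf A\Pi'$ that is invertible over $D_k$, where $\Pi$ and $\Pi'$ select rows and columns. It acts injectively on each graded piece, so $\ord(\mathbf A_0v)=\ord v$ for all columns $v$. In particular $\mathbf A_0$ is injective, and $r'\geq r$.

If $r'=r$, then the $(r+1)\times(r+1)$ matrix
$$\begin{pmatrix}\mathbf A_0&\Pi\mathbf A\beta\\ \gamma\mathbf A\Pi'&\gamma\mathbf A\beta\end{pmatrix}$$
factors through $\mathbf A$, so it kills a nonzero column $(v,w)$ over $\C Q_{k+1}$. The off-diagonal blocks have entries in $J$. The first row gives $w\neq0$ and $\ord v\geq\ord w+1$. The second row then gives
$$\ord(\gamma\mathbf A\beta)+\ord w\geq1+\ord v\geq2+\ord w.\qedhere$$
\end{proof}

Triangulate $H$ and order its vertices. We restrict singular cochains on $X$ to this triangulation, and use the Alexander--Whitney cup product. For a set $S$ of roots, let $U_S\subset C^1(F;\C)$ be the span of the cocycles $a_x$, $x\in S$. For a $P$-module $\cN$ put
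$$\cC^1_S(\cN)=\{c\in C^1(H;\cN):c|_F\in U_S\otimes\cN\},\qquad \cC^2(\cN)=C^2(H,F;\cN).$$
Both are finite direct sums of copies of $\cN$. The coboundary $\delta\colon\cC^1_S(\cN)\to\cC^2(\cN)$ is given by a matrix $\mathbf A_S$ over $\C P$ which does not depend on $\cN$.

By Lemma \ref{matrix}, the rank of $\mathbf A_S$ over $D_k$ is non-decreasing in $k$. It is bounded, and there are only finitely many $S$. So \emph{there is a $k$ such that every $\mathbf A_S$ has the same rank over $D_k$ and over $D_{k+1}$}. Fix this $k$, and write $Q=Q_k$, $D=D_k$, $S=S_k$ and $\mathbf A=\mathbf A_S$.

Let $T=(D\otimes_\C D\otimes_\C D)_Q$ be the coinvariants of the diagonal left action. A product of three $D$-valued $1$-cochains can be evaluated on $H$, with values in $T$.

\begin{proposition}\label{interior}
Let $e\in C^1(X;D)$ be a cocycle that vanishes on $\tM$, and let $b,c\in\cC^1_S(D)$ be cocycles. Then $\int_He\cup b\cup c=0$ in $T$.
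\end{proposition}

\begin{proof}
Right multiplication on a tensor factor by a nonzero element of $\C Q$ is an automorphism of $T$. So we may clear denominators and assume that $b$ and $c$ take values in $\C Q$.

{\bf The row.}
For a $Q$-module $\cN$, consider the map
$$\cC^2(\cN)\longrightarrow(\cN\otimes D)_Q,\qquad w\longmapsto\int_Hw\cup c.$$
It has the form $w\mapsto\sum_j[w_j\otimes c_j]$, with $c_j\in\C Q$. This equals $[\gamma w\otimes1]$, where $\gamma$ is the row $(c_j^\dagger)$. For $m\in\cC^1_S(\cN)$ we have
\begin{equation}\label{stokes}
\int_H\delta m\cup c=\int_Fm\cup c=0,
\end{equation}
by \eqref{milnor}, since $S$ contains no pair $x,x^{-1}$. Taking $\cN=\C Q$ shows that $\gamma\mathbf A=0$ over $\C Q$.

{\bf The column.}
The cocycle $b$ is a column $\beta$ over $\C Q$ with $\mathbf A\beta=0$. Lift $\gamma$ and $\beta$ to $\C Q_{k+1}$. By Lemma \ref{matrix} and the choice of $k$, we have $\gamma\mathbf A\beta\in J^2$.

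{\bf The twist by $e$.}
Let $\cM=D\otimes_\C D$, with the diagonal action. The cocycle $e$ defines an extension of local systems $0\to\cM\to\cN\to D\to0$, whose cochains are pairs $(m,u)$ with differential
$$\delta(m,u)=(\delta m+e\cup u,\ \delta u).$$
Since $e$ vanishes on $\tM$, the system $\cN$ is constant there, so it is a $P$-module. The subgroup $P_k$ acts trivially on $\cM$ and on $D$, so it acts on $\cN$ through the additive group $\operatorname{Hom}_\C(D,\cM)$. Hence $P_{k+1}$ acts trivially, and $J^2\cN=0$.

Choose $\nu\in\cN$ mapping to $1\in D$. The cochain $\beta\nu\in\cC^1_S(\cN)$ maps to $b$, so it equals $(m,b)$ for some $m\in\cC^1_S(\cM)$. Therefore
$$0=\gamma\mathbf A\beta\nu=\gamma(\delta m+e\cup b)\quad\text{in }\cM.$$
It follows that $\int_H(\delta m+e\cup b)\cup c=0$ in $(\cM\otimes D)_Q=T$. The first term vanishes by \eqref{stokes}.
\end{proof}

\subsection{Proof of Theorem \ref{cup}}
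Let $f$ be the Fox--Milnor factor with root set $S$, given by Proposition \ref{half}. Let $x,y,z$ be a resonant triple of $f$. Choose lifts $\tilde a_x,\tilde a_y,\tilde a_z$, and put
$$\Phi=\int_H\tilde a_x\cup\tilde a_y\cup\tilde a_z\in T.$$
Two lifts of the same cocycle differ by a cocycle vanishing on $\tM$. The product $H^1(H,F)\times H^1(H)\times H^1(H)\to H^3(H,F)$ is graded commutative, so Proposition \ref{interior} applies in each of the three positions. Hence $\Phi$ does not depend on the lifts.

In particular we may use the lifts $x^{-1}t^*\tilde a_x$, $y^{-1}t^*\tilde a_y$ and $z^{-1}t^*\tilde a_z$. Since $xyz=1$, this gives
$$\int_{tH}\tilde a_x\cup\tilde a_y\cup\tilde a_z=\sigma\Big(\int_Ht^*\tilde a_x\cup t^*\tilde a_y\cup t^*\tilde a_z\Big)=\sigma(\Phi).$$
The boundary of the fundamental domain consists of $tH$, $-H$ and a copy of $M$ cut open along $F$. The triple product is a cocycle, so it evaluates to zero on this boundary. Thus
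\begin{equation}\label{coboundary}
\sigma(\Phi)-\Phi=\pm\mu(x,y,z)\,[1\otimes1\otimes1].
\end{equation}

Let $\iota_1,\iota_2,\iota\colon D\to D(Q\times Q)$ be induced by the inclusions of the two factors and of the diagonal. The images of $\iota_1$ and $\iota_2$ commute, and $\iota(q)=\iota_1(q)\iota_2(q)$ for $q\in Q$. So the formula
$$d_1\otimes d_2\otimes d_3\longmapsto\iota(d_3^\dagger)\,\iota_1(d_1)\,\iota_2(d_2)$$
defines a linear map $T\to D(Q\times Q)$. It commutes with $\sigma$ and sends $[1\otimes1\otimes1]$ to $1$. Apply it to \eqref{coboundary}. Lemma \ref{sigma}(b), for the group $Q\times Q$, gives $\mu(x,y,z)=0$.\qed

\section{The resulting obstructions}

\subsection{Proof of Theorem \ref{main}}
The exterior of a locally flat slice disc satisfies the hypothesis of Theorem \ref{cup}. Let $f$ be the resulting factor. By Proposition \ref{compare}, $K$ has a surgery presentation $C$ with $\tau_C=0$ on all resonant triples of $f$.

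{\bf Part (a).}
By Lemma \ref{residue}, $\Theta_K$ vanishes at these triples. By its symmetry it also vanishes at the resonant triples of $\bar f$. Since $f$ and $\bar f$ have no common root, these points make up the zero set of $I_f$ on the torus $t_1t_2t_3=1$. Near a resonant triple of $f$, the ideal $I_f$ equals $(f(t_1),f(t_2),f(t_3))$. This is the maximal ideal of the point, because the roots are simple. The same holds for $\bar f$. So $I_f$ is the ideal of all functions vanishing at these points, which proves (a).

{\bf Part (b).}
Every term of $R(C)$ other than a tripod has an internal edge, whose bead is a polynomial. So we need only consider graphs made of tripods. By partial fractions,
$$E^{-1}=N_0+N/f+\bar N^T/\bar f,$$
where $N_0$ and $N$ are matrices over $\Lambda$. Expand every edge accordingly and set aside the terms containing $N_0$. Each edge now reads $N/f$ from one end and $\bar N^T/\bar f$ from the other. If every vertex has an edge that reads $\bar N^T/\bar f$ from it, the diagram is $f$-reduced.

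Otherwise, at some vertex the tripods of $R(C)$ are contracted with $N(t_1)\otimes N(t_2)\otimes N(t_3)$, where $t_1t_2t_3=1$. At a root $x$ of $f$ the columns of $N(x)$ are multiples of $v_x$. So the contraction vanishes at all resonant triples of $f$, and its entries lie in $(f(t_1),f(t_2),f(t_3))$. Hence the diagram is a sum of diagrams in which one of these three edges has a polynomial bead.\qed

\subsection{Examples}
Let
\begin{equation}\label{cubic}
f=pt^3+qt^2+rt-p\in\Z[t]\ \text{ be an irreducible cubic with }q+r=\pm1.
\end{equation}
For instance, take $t^3-t-1$ or $2t^3-t-2$. The roots $x,y,z$ form a resonant triple, and none is a root of unity, since they have degree three.

We check that $f\bar f$ is separated. If $x^n=y^n$, then $x^n$ has fewer than three conjugates and so is rational. Then $x^n=y^n=z^n$ and $x^{3n}=1$, which is impossible. The quotient of a root of $f$ by a root of $\bar f$ has the form $x^2$ or $xy=z^{-1}$, so it is not a root of unity either.

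Up to units, the only Fox--Milnor factors are $f$ and $\bar f$. So Theorem \ref{main} says that \emph{a slice knot with $\Delta=f\bar f$ has $\Theta_K(x,y,z)=0$}.

\begin{proposition}\label{examples}
For each $f$ as in \eqref{cubic}, there are infinitely many algebraically slice knots with $\Delta=f\bar f$ and $\Theta_K(x,y,z)\neq0$. None of them is topologically slice.
\end{proposition}

\begin{proof}
Start from a ribbon knot $K_0$ with $\Delta=f\bar f$ \cite{Te}. The module $A$ is cyclic, so we can choose a loop $\ell$ in the commutator subgroup that generates it. Take $m$ disjoint Y-graphs, each with leaves homotopic to $\ell$, $t\ell t^{-1}$ and $t^2\ell t^{-2}$. By crossing changes among the graphs, make their union trivial in $S^3$. Surgery gives a knot $K_m$ with the Blanchfield form of $K_0$, so $K_m$ is algebraically slice.

The determinant in Lemma \ref{ysurgery} is $a_x(\ell)a_y(\ell)a_z(\ell)$ times a Vandermonde determinant, so it is nonzero. The same is true for the inverse triple. Hence both factors in Lemma \ref{residue} are non-constant affine functions of $m$, and $\Theta_{K_m}(x,y,z)\neq0$ for all but at most two values of $m$. These knots represent infinitely many types, since the product $\mu(x,y,z)\mu(x^{-1},y^{-1},z^{-1})$, normalized using \eqref{milnor}, is an invariant and is a non-constant function of $m$.
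\end{proof}

\subsection{Triple linking numbers}
We close by returning to the degree two equation for the spine of a Seifert surface. In the following case a slice knot satisfies that equation exactly, on a surface given in advance.

\begin{corollary}
Let $K$ be topologically slice with $\Delta=f\bar f$, where $f$ is as in \eqref{cubic}, and let $\Sigma$ be a genus three Seifert surface. Then for at least one of the two metabolizers of $\Sigma$, every derivative representing it has triple linking number $\bar\mu_{123}=0$.
\end{corollary}

\begin{proof}
The Seifert matrix is nonsingular, so the six band meridians of a disc-band form of $\Sigma$ are a $\Q$-basis of $A$, and the metabolizers correspond to the two Lagrangians. Interchanging $f$ and $\bar f$ if necessary, we have $\mu(x,y,z)=0$ by Theorem \ref{cup}. Take any derivative spanning the Lagrangian $L$ annihilated by $a_x,a_y,a_z$, and form $K_0$ as in Proposition \ref{compare}.

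The push-offs of the derivative do not link the derivative, so $L$ is spanned by the meridians of the other three bands. The meridians $\beta_1,\beta_2,\beta_3$ of the derivative bands are then a basis of $A/L$, and $\det(a_s(\beta_i))\neq0$.

Consider the delta moves leading from $K_0$ to $K$. A move involving the three different derivative bands changes $\bar\mu_{123}$ by $\pm1$. By Lemma \ref{ysurgery} it changes $\mu(x,y,z)$ by the same sign times a fixed nonzero multiple of $\det(a_s(\beta_i))$. Any other move changes neither number. Both vanish for $K_0$. So $\mu(x,y,z)$ is a nonzero multiple of $\bar\mu_{123}$, which is therefore zero.
\end{proof}

\end{document}
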